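\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hol}{\operatorname{Holant}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CSP}{\#\mathrm{CSP}}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{\bf Bipartite Counting Problems with Ternary Equality\\ in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the problems $\Hol(\F\mid =_3)$ over the algebraic closure of $\mathbb Q$ and of every $\mathbb F_p$. Here $\F$ is any finite set of functions of Boolean variables, with no restriction on arity or symmetry. An explicit criterion separates the polynomial-time cases from the rest, which are \#P-hard in characteristic $0$ and $\mathrm{Mod}_p$P-hard in characteristic $p$. Additional tractable families appear in characteristics $2$ and $3$, and in no other. For the integer-valued symmetric ternary functions studied by Cai, Fan and Liu, we determine the complexity modulo every integer.
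\end{abstract}

\section{Introduction}

A Holant problem asks for the value of a network whose edges carry variables and whose vertices carry constraint functions. The framework grew out of Valiant's holographic algorithms~\cite{Val06,Val08}. It contains counting constraint satisfaction problems (\#CSP) as well as the problem of counting perfect matchings. In its bipartite version the two sides of the graph carry different functions. A reduction must then respect the sides, which excludes most small gadgets.

The basic test case has ternary equality on one side. Fan and Cai~\cite{FC} classified it when the other side carries a nonnegative symmetric ternary function. Cai, Fan and Liu~\cite{CFL} allowed rational values of both signs. Later work treated planar graphs~\cite{CF} and nonnegative ternary functions without symmetry (Li, Huang and Zheng; see \cite[\S1.4]{Liu}). Liu~\cite{Liu} then settled all complex algebraic symmetric ternary functions. Two general dichotomies also appeared in 2026, for non-bipartite Boolean problems~\cite{LMW} and for every finite domain~\cite{Zhou}. A bipartite problem can be encoded on a larger domain, so Zhou's theorem~\cite{Zhou} already gives a decidable dichotomy for our problems in characteristic $0$. Its criterion is a structural test rather than a list of functions.

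All of these results concern characteristic $0$. Modulo a prime there is more cancellation, and a hard problem can become easy, as the permanent does modulo $2$. Modular classifications are known for Boolean \#CSP with unrestricted occurrences~\cite{Fab,GHLX} and for symmetric non-bipartite Holant problems modulo $2$~\cite{GLV}. We know of none for the present bipartite problem, even with one symmetric ternary function. The proofs in \cite{CFL,Liu} do not transfer. They interpolate with matrices of infinite order, and a finite field has none.

Let $\F$ be a finite set of functions with values in a field. An instance of $\Hol(\F\mid =_3)$ is a bipartite multigraph. Each left vertex $u$ carries some $f_u\in\F$, applied to its edges in a specified order, and each right vertex has degree three. The output is
\[
Z=\sum_{\sigma}\prod_{u}f_u(\sigma|_u),
\]
where $\sigma$ ranges over the $0/1$ edge assignments that are constant around each right vertex.

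Our main result, Theorem~\ref{main}, classifies this problem for every $\F$ in every characteristic. The tractable cases are the seven types of Definition~\ref{types}. Three of them occur in all characteristics, three only in characteristic $2$, and one only in characteristic $3$. The theorem contains the dichotomies of \cite{CFL} and \cite{Liu} (Corollary~\ref{sym}). It also determines the complexity of $Z\bmod m$ for the integer-valued problems of \cite{CFL}, for every $m$ (Corollary~\ref{mod}).

The following problem illustrates the exceptional type in characteristic $3$.

\medskip
\noindent\textbf{Problem:} \texttt{Two-Per-Set}.

\noindent\textbf{Input:} A bipartite multigraph of sets and elements, in which sets have degree $6$ and elements have degree $3$.

\noindent\textbf{Output:} The number of ways to choose one edge at each element so that each set receives exactly two chosen edges.
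\medskip

\noindent This is $\Hol([0,0,1,-3,6,-10,15]\mid =_3)$. It is \#P-hard, and it is hard modulo every prime other than $3$. Yet its answer is divisible by $3$ on every nonempty input.

We keep the idea of \cite{FC,CFL} of splitting a degenerate gadget and absorbing the unwanted factor. In place of a search through small gadgets, we use the invariant theory of $\mathrm{SL}_2$ to show that, outside one explicit family, every nonzero signature can be absorbed. A group law on the projective line replaces interpolation in positive characteristic. The excluded family generalizes the perfect matching problems found in \cite{CFL}, and we classify it separately. No step uses a computer.

One question remains open. For an arbitrary set $\F$, our classification of $Z\bmod m$ assumes that neither $4$ nor $9$ divides $m$. We remove that assumption only for a single symmetric ternary function.

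\section{Preliminaries}

Let $\K$ be the algebraic closure of $\mathbb Q$ (then $p=0$) or of $\mathbb F_p$. All computations take place in a fixed number field or finite field inside $\K$. Reductions are polynomial-time Turing reductions. \emph{Hard} means \#P-hard if $p=0$ and $\mathrm{Mod}_p$P-hard if $p>0$.

A \emph{signature} is a function $\{0,1\}^n\to\K$ whose variables, or \emph{legs}, are each marked left or right. A \emph{grid} over a set $\cS$ is a network of members of $\cS$ in which every edge joins a left leg to a right leg. The problem of computing its value is $\Hol(\cS)$. A \emph{gadget} may leave legs dangling, and a bare edge counts as a gadget. Members of $\F$ have only left legs, and $E=(=_3)$ has only right legs.

Right unary signatures are column vectors, with basis $e_0,e_1$. Left ones are row vectors, with dual basis $\Delta_0,\Delta_1$. These four are the \emph{pins}, and $P_j=e_j\Delta_j$. A signature with one leg of each kind is \emph{straddled}. We treat it as a matrix that takes its input at the left leg.

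We identify a string $x$ with its set of ones, and write $|x|$ for its weight and $\bar x$ for its complement. A symmetric signature is listed by weight, as in $W=[0,1,0,0]$. A nonzero signature is \emph{irreducible} if it is not a tensor product. A signature is \emph{homogeneous} if all its support points have the same weight. It is \emph{antipodal} if its arity is at least $2$ and its support is some $\{x,\bar x\}$. We write $\ne_{2k}$ for the indicator of $\{1^k0^k,0^k1^k\}$.

The class $\cP$ consists of the products of unary functions, binary equalities and binary disequalities. The class $\cA$ consists of the functions $c\,\mathbf 1_S(x)\,i^{Q(x)}$. Here $c\in\K$, $S$ is an affine subspace of $\mathbb F_2^n$, $i^2=-1$, and $Q$ is an integer polynomial of degree at most $2$ with even cross coefficients. In characteristic $2$ we have $i=1$. Both classes are closed under products. Write $\mu_4=\{\pm1,\pm i\}$.

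For $\omega^3=1$, the \emph{twist} of $f$ is $f^\omega(x)=\omega^{|x|}f(x)$. Twisting all of $\F$ preserves $Z$, because the number of edges with value $1$ is a multiple of $3$. For $f$ of arity $n$ put
\[
\hat f(x)=\sum_{y\subseteq x}f(y).
\]
Call $f$ \emph{light} if $\hat f(x)=0$ whenever $|x|>n/3$. Its \emph{core} agrees with $\hat f$ on weight $n/3$ and is zero elsewhere. A set is light if all its members are.

Let $g$ be homogeneous of weight $w$.
\begin{itemize}
\item It is \emph{XOR-bounded} if $|x\oplus y\oplus z|\le w$ for all support points $x,y,z$.
\item A \emph{section} of $g$ is obtained by fixing some legs, pairing the others, and substituting $X_j$ and $\neg X_j$ on the $j$th pair. It is a function of the $X_j$.
\item It is \emph{determinantal} if, for some matrix with $w$ rows, $g(x)$ is the minor on the columns $x$ whenever $|x|=w$.
\item We put $g^\downarrow(y)=\sum_{j\notin y}g(y\cup j)$ and $g^\uparrow(y)=\sum_{j\in y}g(y\setminus j)$.
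\end{itemize}

\begin{definition}\label{types}
The set $\F$ has \emph{tractable type} if some twist $\F^\omega$ satisfies one of
\begin{itemize}
\item[(T1)] $\F^\omega\subseteq\cP$;
\item[(T2)] $\F^\omega\subseteq\cA$;
\item[(T3)] $p=2$, and $f(\bar x)=f(x)$ for all $f\in\F^\omega$ and all $x$;
\end{itemize}
or some twist is light and its cores satisfy one of
\begin{itemize}
\item[(T4)] every core is XOR-bounded, and the sections of the cores all lie in $\cP$ or all lie in $\cA$;
\item[(T5)] $p=2$, and every core is determinantal;
\item[(T6)] $p=2$, and $g^\downarrow=0$ for every core $g$;
\item[(T7)] $p=3$, and $g^\uparrow=0$ for every core $g$.
\end{itemize}
\end{definition}

Condition (T4) is modelled on the tractable classes for counting Eulerian orientations~\cite{MWX}. We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] Every finite subset of $\cP$ or of $\cA$ has a polynomial-time \#CSP~\cite{CLX}. (For $\cA$ and $p>0$, compute in $\mathbb Z[i]$ and reduce.)
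\item[(b)] The \#CSP of a finite set of Boolean relations that contains both pins and a non-affine relation is hard~\cite{CH,Fab}.
\item[(c)] Counting perfect matchings in bipartite multigraphs is hard if $p\ne2$~\cite{Val79}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{core}
If $\F$ is light, replacing each left signature by its core and each $E$ by $W$ preserves the value of every grid.
\end{lemma}
\begin{proof}
In the basis $e_0,\ e_0+e_1$, the signature $f$ becomes $\hat f$ and $E$ becomes $[0,1,-1,1]$. In a nonzero term, at most a third of the edges at each left vertex have value $1$, and at least a third at each right vertex. Equality must hold everywhere.
\end{proof}

We record a fact about three strings $x,y,z$ of equal weight $w$. Give each nonconstant coordinate type $1$, $2$ or $3$, according to which string is in the minority there. Call it positive if the minority bit is $1$, and negative otherwise. Let the coordinatewise majority have weight $w-d$. Then
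\begin{equation}\label{three}
\text{each type has $d$ more positive than negative coordinates, and }|x\oplus y\oplus z|=w+2d.
\end{equation}
If $d=0$, pairing the coordinates within each type puts $x,y,z$ in the domain of one section.

\begin{lemma}\label{easy}
If $\F$ has tractable type, then $\Hol(\F\mid=_3)$ is in FP.
\end{lemma}
\begin{proof}
Types (T1) and (T2) follow from Theorem~\ref{known}(a). In type (T3), complementing all edges pairs off equal terms, so every nonempty grid has value $0$. For the other types we apply Lemma~\ref{core}.

\emph{Type (T4).} This is the linear programming method of Guan, Shao and Shi~\cite{GSS}. For later use we allow pins on both sides. Consider families of probability distributions, one on the support of each vertex signature, whose marginals agree on every edge. If there is no such family, the value is $0$. Otherwise linear programming finds a family whose supports $S_v$ contain those of every other family. Every nonzero term then uses a point of $S_v$ at each vertex $v$.

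Replace each distribution by that of the XOR of three independent samples. The marginals still agree on every edge. The expected weight cannot rise at a left vertex or fall at a right vertex, and the totals on the two sides remain equal. Hence $|x\oplus y\oplus z|=|x|$ for all $x,y,z\in S_v$. At a copy of $W$ this gives $|S_v|\le2$. At a core, \eqref{three} puts $x,y,z$ in one section. That section has affine support, so $x\oplus y\oplus z$ is in the support of the core. The new family is therefore feasible, and each $S_v$ is an affine space of constant weight.

On such a space $\sum_j(-1)^{x_j}$ is constant. By independence of characters, the nonconstant coordinates come in complementary pairs, so $S_v$ lies in the domain of a section. Restrict each core to that domain and each $W$ to $S_v$. The value is unchanged, and now all signatures lie in $\cP$ or all lie in $\cA$.

\emph{Type (T5).} Let $A$ be the block diagonal matrix formed from the matrices of the cores, with columns indexed by edges. Let $B$ be the incidence matrix of right vertices and edges. Signs do not matter in characteristic $2$, so the value is $\det(AB^{\mathsf T})$ by Cauchy--Binet.

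\emph{Types (T6) and (T7).} Let $N=e_1\Delta_0$ in type (T6) and $N=e_0\Delta_1$ in type (T7). For a signature $s$, let $\partial s$ be the sum, over its legs, of $s$ with $N$ attached to that leg. For left $s$ this is $s^\downarrow$ or $s^\uparrow$, respectively. For the right signature $W$ it is $[0,0,2,0]$ or $[3,0,0,0]$, which is zero.

Remove one $W$ from a nonempty grid. This leaves a left ternary gadget $h$ of weight one, with values $a,b,c$ say, and the grid has value $a+b+c$. Summing $\partial$ over the left vertices of the gadget and subtracting the sum over its right vertices gives $\partial h=0$. If $p=2$ this says $a+b+c=0$. If $p=3$ it says $a+b=a+c=b+c=0$. In both cases the value is $0$.
\end{proof}

To prove hardness of $\Hol(\cS)$, fix a maximal set of signatures containing $\cS$ such that the Holant problem of each finite subset reduces to $\Hol(\cS)$. It exists by Zorn's lemma, and we call its members \emph{available}. By maximality, gadgets and scalar multiples of available signatures are available. To show that $s$ is available, it suffices to evaluate grids over $\cD\cup\{s\}$, for each finite available set $\cD$, using available signatures.

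The next lemma combines standard interpolation with the anti-gadgets of \cite{CKW}.

\begin{lemma}\label{powers}
\begin{enumerate}
\item[(a)] Let $M$ be an invertible matrix and $L$ a linear map from matrices to signatures. Suppose that for $j\ge1$ we can build a gadget for $L(M^j)$, from a fixed finite available set, in time polynomial in $j$. Then $L(M^j)$ is available for every $j\in\mathbb Z$.
\item[(b)] If an available straddled matrix $M$ is invertible and no positive power of it is scalar, then some straddled matrix of rank one is available. If $M$ is diagonal, $P_0$ and $P_1$ are available.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p>0$, then $M$ has finite order and there is nothing to prove. Let $p=0$, and let $Z_j$ be the value of a grid with $N$ marked vertices carrying $L(M^j)$. It is a linear combination of terms $j^a\Lambda^j$, where $a\le N\dim M$ and $\Lambda$ is a product of $N$ eigenvalues. There are polynomially many such terms, so their coefficients can be computed from $Z_1,Z_2,\dots$. This proves (a).

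For (b), take $L$ to be the identity. If the eigenvalues are distinct and $\lambda$ is one of them, the coefficient of $\lambda^{Nj}$ is the value with the corresponding projection at the marked vertices. If $M=\lambda(I+J)$ with $J$ nilpotent, the coefficient of $j^N\lambda^{Nj}$ is the value with $J$.
\end{proof}

Call $t$ \emph{absorbable} if some grid over $\cS\cup\{t\}$ that contains $t$ has nonzero value. The following argument is due to Lin and Wang~\cite{LW}.

\begin{lemma}\label{factor}
If $s\otimes t$ is available and $t$ is absorbable, then $s$ is available.
\end{lemma}
\begin{proof}
If the absorbing grid uses $k$ copies of $t$, then $s^{\otimes k}$ is available. Fix $\cD$. For each residue $j$ modulo $k$, fix a grid $\Omega_j$ over $\cD\cup\{s\}$ with nonzero value and with $j\pmod k$ copies of $s$, if one exists. An input with residue $j$ has value $0$ if there is no $\Omega_j$. Otherwise add $k-1$ disjoint copies of $\Omega_j$, evaluate using $s^{\otimes k}$, and divide.
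\end{proof}

Call a function $\varphi$ of $k$ variables \emph{free} if the diagonal matrix with entries $\varphi$, with $k$ left and $k$ right legs, is available. Represent a variable by a wire through all its occurrences. This shows that free functions are closed under products, identification of variables and summation, and that their \#CSP reduces to $\Hol(\cS)$. By Lemma~\ref{powers}(a), they are also closed under integer powers on the support, and under inversion of a binary function viewed as a matrix. The next lemma extends to $\K$ the \#CSP dichotomies of \cite{CLX,GHLX}.

\begin{lemma}\label{csp}
Suppose that $P_0,P_1$ are available and $\Hol(\cS)$ is not hard. Then either all free functions lie in $\cP$, or all lie in $\cA$ and every affine relation is free. In particular, if a finite set $\Psi$ contains both pins, then $\CSP(\Psi)$ is hard unless $\Psi\subseteq\cP$ or $\Psi\subseteq\cA$.
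\end{lemma}
\begin{proof}
The support of a free function is its zeroth power, so it is affine by Theorem~\ref{known}(b).

Suppose that $\rho^{xy}$ is free, with $\rho\ne0,1$. The inverse of $\left[\begin{smallmatrix}1&1\\1&\rho\end{smallmatrix}\right]$ has a row proportional to $(1,-1)$, so $(-1)^z$ is free. Hence so is $\sum_z(-1)^z\rho^{xz+yz}=1-\rho^{x+y}$. Its support is affine only if $\rho^2=1$. Thus $\rho=-1$ and $p\ne2$. The parity relation $x\oplus y\oplus z=0$ is then free, being half of $\sum_w(-1)^{w(x+y+z)}$.

Now let $\varphi\ne0$ be free. Choose coordinates $x_1,\dots,x_k$ that parametrize its support, and sum out the others. The result has the form $c\prod_{S\ne\emptyset}\rho_S^{x_S}$, where $x_S=\prod_{j\in S}x_j$. By induction on $|S|$, pinning and division show that each factor is free. If $|S|\ge3$ and $\rho_S\ne1$, pinning gives $\rho_S=-1$ and makes $(-1)^{xyz}$ free. Summing over $z$ gives a support of size three, which is impossible. So $\rho_S=1$ for $|S|\ge3$, and $\rho_S=\pm1$ for $|S|=2$.

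Suppose that parity is not free. Then $\rho_S=1$ for $|S|=2$. Also no coordinate depends on two parameters, since pinning and summing the support indicator would give parity or its negation, and with pins either one gives the other. Hence $\varphi\in\cP$.

Suppose that parity is free. Then so is every affine relation. If $t^x$ is free and $t\ne0$, so is $t^{x\oplus y}t^{-x}t^{-y}=(t^{-2})^{xy}$. Hence $t^4=1$, and $\varphi\in\cA$.

For the last assertion, let $\cS$ consist of the diagonal matrices of $\Psi$.
\end{proof}

\begin{lemma}\label{char}
Let $H$ be an abelian group, and let $\Lambda\le\mathbb Z_3^2\times H$ be closed under $(a,b,r)\mapsto(b,a,r^{-1})$. Suppose that $(0,0,r)\in\Lambda$ only for $r=1$. Then there is $\omega\in H$ with $\omega^3=1$ such that $r=\omega^{a-b}$ for all $(a,b,r)\in\Lambda$.
\end{lemma}
\begin{proof}
Cubing gives $r^3=1$. Dividing $(b,a,r^{-1})$ by $(a,b,r)$ gives $(b-a,a-b,r)\in\Lambda$. Take $\omega$ with $(-1,1,\omega)\in\Lambda$, or $\omega=1$ if there is none.
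\end{proof}

\section{Absorption when no twist is light}

In this section and the next, $\cS=\F\cup\{E\}$, no twist of $\F$ is light, and no twist satisfies (T1) or (T3). We first show that every nonzero signature is absorbable. In characteristic $0$, the link between vanishing Holant values and invariant theory is developed in \cite{CY}.

Let $V=\K^2$ and $G=\mathrm{SL}_2(\K)$. Let $\eps=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, used as a signature with two left legs or with two right legs. It is only a bookkeeping device. A left $\eps$ and a right $\eps$ together equal two parallel edges minus two crossed edges. So a grid with equally many of each is a signed sum of grids without $\eps$ on the same remaining vertices.

\begin{theorem}\label{git}
\begin{enumerate}
\item[(a)] If every homogeneous $G$-invariant polynomial of positive degree vanishes at $f\in(V^*)^{\otimes n}$, then in some basis of $V$ all support points of $f$ have weight less than $n/2$ (Hilbert--Mumford~\cite{MFK}).
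\item[(b)] The $G$-invariants in a tensor power of $V$ are spanned by tensor products of copies of $\eps$~\cite{DP}.
\item[(c)] Let $q$ be a power of $p>0$. The Steinberg module $\mathrm{St}=\mathrm{Sym}^{q-1}V$ is self-dual and embeds in $V^{\otimes(q-1)}$. If all weights of a finite-dimensional rational module $M$ have absolute value less than $q$, then $\mathrm{Ext}^1_G(\mathrm{St},\mathrm{St}\otimes M)=0$.
\end{enumerate}
\end{theorem}
The vanishing in (c) holds because $\mathrm{St}$ is a Weyl module, while $\mathrm{St}\otimes M$ has a good filtration by the tensor identity and Kempf's vanishing theorem; see \cite[II.3.18, II.4.5, II.4.13]{Jan}. Our use of $\mathrm{St}$ is in the spirit of Haboush~\cite{Hab}.

\begin{lemma}\label{surplus}
For some $\ell$, there is a nonzero gadget $T$, built from $\cS$ and $\ell$ right copies of $\eps$, whose dangling legs are all left and number fewer than $\ell$.
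\end{lemma}
\begin{proof}
Take a nonzero $f\in\F$, of arity $n$.

\emph{Case 1: $I(f)\ne0$ for some homogeneous invariant $I$ of degree $d>0$.} If $p>0$, take a power $q>nd$ of $p$. If $p=0$, take $q=1$, so that $\mathrm{St}$ is trivial. The map $V^{\otimes nd}\to\mathrm{Sym}^d(V^{\otimes n})$ is onto, and its target contains $I$. Apply Theorem~\ref{git}(c) to its kernel, or use complete reducibility if $p=0$. We find that $\mathrm{id}\otimes I$ lifts to a $G$-map $\mathrm{St}\to\mathrm{St}\otimes V^{\otimes nd}$.

The composite of $N$ copies of this map is an invariant in
\[
\mathrm{St}^*\otimes\mathrm{St}\otimes V^{\otimes ndN}\subseteq V^{\otimes2(q-1)}\otimes V^{\otimes ndN}.
\]
Its contraction with $f^{\otimes dN}$ is $I(f)^N\mathrm{id}\ne0$. By Theorem~\ref{git}(b), some product of copies of $\eps$ also has nonzero contraction with $f^{\otimes dN}$. Delete the copies that meet the first $2(q-1)$ positions. What remains is a nonzero gadget with at most $2(q-1)$ dangling legs and at least $ndN/2-(q-1)$ copies of $\eps$. Take $N$ large.

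\emph{Case 2: there is no such invariant.} For a vector $v\ne0$, let $w_v(f)$ be the largest number of legs into which $v$ can be plugged with nonzero result. This is additive under tensor products. By Theorem~\ref{git}(a), $w_v(f)<n/2$ for some $v$. Let $u\ne0$ be a covector with $u(v)=0$. Then $E(u,u,u)=0$ exactly when $v$ is proportional to some $(1,\omega)$ with $\omega^3=1$.

If $E(u,u,u)=0$, some member of $\F$ has $w_v$ greater than a third of its arity, because $\F^\omega$ is not light. If $E(u,u,u)\ne0$, some member has $w_v>0$, because $\F\not\subseteq\cP$. So we can replace $f$ by a tensor product of members of $\F$, of arity $n$ and with $w=w_v(f)$, such that $n/3<w<n/2$ in the first situation and $0<w<n/2$ in the second.

Choose $w$ input legs into which $v$ can be plugged with nonzero result. By maximality that result is a multiple of $u^{\otimes(n-w)}$. A right $\eps$ turns $u$ into a multiple of $v$. Chain $N$ copies of $f$, feeding $w$ outputs of each copy through $\eps$ into the inputs of the next. The chain is nonzero, since plugging $v$ into the first inputs puts $u$ on every remaining leg. It has $w(N-1)$ copies of $\eps$ and $(n-2w)N+2w$ dangling legs. For large $N$ this suffices when $w>n/3$. When $E(u,u,u)\ne0$, attach copies of $E$ to all but at most two of the outputs, which leaves at most $w+2$ legs.
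\end{proof}

\begin{lemma}\label{absorb}
Every nonzero signature $t$ is absorbable. Hence some nonempty grid over $\cS$ has nonzero value, and every tensor factor of a nonzero available signature is available.
\end{lemma}
\begin{proof}
Call a string \emph{even} if its numbers of zeros and ones are both multiples of $3$.

Suppose first that $p=2$. We claim that $g(y)\ne g(\bar y)$ for some tensor product $g$ of members of $\F$ and some even $y$. If not, then $f(\bar x)^3=f(x)^3$ for all $f\in\F$. Lemma~\ref{char} applies to the group generated by the triples $(n-|x|,\,|x|,\,f(\bar x)/f(x))$, where $f$ has arity $n$ and $f(x)\ne0$. It gives $f(\bar x)=\omega^{n-2|x|}f(x)$, so the twist by $\omega^{-1}$ satisfies (T3). This proves the claim.

Now let $p$ be arbitrary. Attach a left $\eps$ to each right leg of $t$, obtaining a nonzero left signature $t'$. Put $H=(T^{\otimes N}\otimes t')^{\otimes6}$. It has an even support point $x$. We may assume $H(x)+H(\bar x)\ne0$: if the sum is zero, replace $H$ by $H\otimes H$ when $p\ne2$, and by $H\otimes g$ when $p=2$. Let $x$ have $a$ zeros and $b$ ones, and let $H$ contain $\ell$ more right than left copies of $\eps$. Then $6\mid\ell$, and $\ell\ge a+b$ for large $N$.

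Take a connected bipartite multigraph with $\ell$ edges, maximum degree at most $3$, and parts of sizes $(a+\ell)/3$ and $(b+\ell)/3$. It exists because there are at least as many edges as vertices: choose positive degrees, and merge components by switching an edge on a cycle with an edge of another component. Put $E$ on each vertex and a left $\eps$ on each edge, oriented from the first part to the second. The two parts have $a$ and $b$ dangling legs. In a suitable order of the legs, this gadget is the indicator of $\{x,\bar x\}$.

Joining it to $H$ gives the value $H(x)+H(\bar x)\ne0$, with equally many left and right copies of $\eps$. So some grid without $\eps$ that contains $t$ is nonzero. The last assertions follow by taking $t=E$ and from Lemma~\ref{factor}.
\end{proof}

\section{Dichotomy when no twist is light}

The first two lemmas produce an available antipodal left signature.

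\begin{lemma}\label{nounary}
If no nonzero left unary signature is available, then an antipodal left signature is available.
\end{lemma}
\begin{proof}
By Lemma~\ref{absorb}, every nonzero available straddled matrix is invertible, and every nonzero available left ternary signature is irreducible.

\emph{A symmetric signature.} Remove one $E$ from a nonzero grid, leaving a left ternary gadget $h$. Joining its last two legs to $E$ gives a straddled matrix with rows $h(\cdot,0,0)$ and $h(\cdot,1,1)$. Its trace is the value of the grid, so it is invertible. After attaching its inverse to the first leg, we have $h(\cdot,j,j)=\Delta_j$.

Three copies of $h$ and two copies of $E$ give the symmetric signature $\sum_{j,k}h(\cdot,j,k)^{\otimes3}$. Suppose that it is zero. The cubes of up to four pairwise independent covectors are linearly independent. So $h(\cdot,0,1)$ and $h(\cdot,1,0)$ are multiples of $\Delta_0$ and $\Delta_1$, in some order. Up to exchanging the last two legs,
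\[
h=\Delta_0\otimes\Delta_0\otimes\beta+\Delta_1\otimes\Delta_1\otimes\beta',
\]
where $\beta,\beta'$ are independent. The same gadget with the third legs dangling gives $\beta^{\otimes3}+\beta'^{\otimes3}\ne0$. We may therefore assume that $h$ is symmetric and irreducible.

\emph{A group law.} Since $\dim\mathrm{Sym}^2V=3$ and binary quadratics factor, there are nonzero $y,z$ with $h(\cdot,y,z)=0$. According as they are independent or not, there are independent covectors $a,b$ such that
\[
\text{(I) } h=a^{\otimes3}+b^{\otimes3},\qquad\text{or}\qquad
\text{(II) } h=a\otimes a\otimes b+a\otimes b\otimes a+b\otimes a\otimes a+c\,a^{\otimes3}.
\]
Use $t=b/a$ as a coordinate on the projective line. Call a point \emph{exceptional} if $t\in\{0,\infty\}$ in case (I), or $t=\infty$ in case (II). For nonexceptional $y,z$, the covector $h(\cdot,y,z)$ is nonzero. Its kernel is the nonexceptional point $x$ with $t(x)t(y)t(z)=-1$ in case (I), or with $t(x)+t(y)+t(z)=-c$ in case (II).

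Let $K$ be the field generated by the entries of $h$. Let $\Gamma$ be the group of available invertible straddled matrices over $K$. It is finite modulo scalars. This is clear if $p>0$. If $p=0$, Lemma~\ref{powers}(b) shows that the elements have finite projective order. These orders are bounded because $K$ is a number field, so Burnside's theorem on linear groups of bounded exponent applies.

For $M,N\in\Gamma$, the matrix $M*N$ with rows $h(\cdot,Me_j,Ne_j)$, $j=0,1$, is available. So it is zero or in $\Gamma$. In the second case, $(M*N)^{-1}e_j$ spans the kernel of row $1-j$.

Suppose that no point $Me_j$ is exceptional. Put $\delta(M)=t(Me_0)/t(Me_1)$ in case (I), and $\delta(M)=t(Me_0)-t(Me_1)$ in case (II). Then $\delta((M*N)^{-1})$ is the product, respectively the sum, of $\delta(M)$ and $\delta(N)$. A finite nonempty subset of a group that is closed under the operation contains the identity. So $Me_0$ and $Me_1$ are proportional for some $M\in\Gamma$, which is absurd.

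By symmetry, then, assume that $Me_0$ is exceptional. In case (II), $M*M$ has exactly one zero row, which is impossible. In case (I), assume by symmetry that $b(Me_0)=0$. If $a(Me_1)=0$, attaching $M$ to every leg of $h$ gives an antipodal signature. Otherwise put $N=(M*M)^{-1}$. Then $a(Ne_1)=0$ and $Ne_0$ is not exceptional. So the rows of $M*N$ are nonzero multiples of $a$ and $b$. Attaching $(M*N)^{-1}$ to every leg of $h$ gives an antipodal signature.
\end{proof}

The next proof uses the method of reducing arity by pinning, familiar from $\Hol^c$; see \cite{Bac}.

\begin{lemma}\label{unary}
If a nonzero left unary signature is available, then an antipodal left signature is available.
\end{lemma}
\begin{proof}
Let $\cL$ and $\cR$ be the sets of nonzero available left and right unary signatures, up to scalars. Let $f$ be an available irreducible left signature of least arity $n\ge2$. It exists because $\F\not\subseteq\cP$. Plugging a member of $\cR$ into any leg of $f$ gives a nonzero product of members of $\cL$.

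\emph{Case 1: $\cL$ consists of pins.} Two copies of $\Delta_j$ and one $E$ give $e_j$. If both pins lie in $\cL$, then $f$ has exactly one support point with $x_1=0$ and one with $x_1=1$. By irreducibility they are complementary. If $\cL=\{\Delta_j\}$, every support point that contains the bit $j$ is constant. Again $f$ is antipodal.

\emph{Case 2: some $u\in\cL$ has no zero entry.} Plugging $u$ into $E$ gives the right binary signature $D=\diag(u)$, which maps $\cL$ injectively into $\cR$. It suffices to find an available nonsingular left binary signature $B$. Indeed, joining $B$ to $D$ gives an invertible straddled matrix, and attaching its inverse to $B$ gives the antipodal left signature $D^{-1}$. If $n=2$, take $B=f$. Let $n\ge3$.

Suppose that $\cR=\{v\}$. Then $\cL=\{u\}$, and we may take $v=Du$. Deleting one $u$ from a grid that absorbs it leaves an available vector on which $u$ is nonzero. Hence $u(v)\ne0$. For a suitable $c$, the signature $f-cu^{\otimes n}$ is killed by $v$ on each leg. Thus $f=cu^{\otimes n}+c'u'^{\otimes n}$, where $u'(v)=0$ and $cc'\ne0$. The Gram matrix of $D$ on $u,u'$ is diagonal and nonsingular.

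Suppose instead that $|\cR|\ge2$. Expanding the first leg gives $f=\bigotimes_ja_j+\bigotimes_jb_j$, with $a_j,b_j\in\cL$ for $j\ge2$. Each pair $a_j,b_j$ is independent, since $f$ is irreducible. As $n\ge3$, plugging $v\in\cR$ into a leg $j\ge2$ gives a product only if $a_j(v)b_j(v)=0$. Hence $|\cR|=2$, and $\cL=\{a_j,b_j\}$ for each $j\ge2$. The Gram matrix of $D$ on $\cL$ is nonsingular and has a zero in each row, so it is diagonal or antidiagonal.

In both situations, join two copies of $f$ through $D$ along legs $2,\dots,n$. The result is a nonsingular binary signature $B$.
\end{proof}

\begin{lemma}\label{eq}
All pins are available. So is the equality with $a$ left and $b$ right legs, whenever $a\equiv b\pmod3$.
\end{lemma}
\begin{proof}
Take three copies of an available antipodal left signature. For each $j\ge2$, join their $j$th legs by $E$. This gives $[\alpha,0,0,\beta]$ with $\alpha\beta\ne0$. Joining two of its legs to $E$ gives $\diag(\alpha,\beta)$, and the inverse of this matrix yields a left $=_3$. Connected gadgets made from the two ternary equalities give the stated equalities.

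Fix a finite available set $\cD$ containing $\cS$ and the left $=_3$. Consider a grid over $\cD$ with $N$ additional copies of $\Delta_j^{\otimes3}$, and let $Z_j$ be its value. Replace those copies by one equality with $3N+1$ left legs and one right leg. This gives the straddled gadget $\diag(Z_0,Z_1)$. Closing it through a matrix $M$ gives $M_{00}Z_0+M_{11}Z_1$.

If some straddled gadget over $\cD$ has $M_{00}\ne M_{11}$, use it and the identity to compute $Z_0$ and $Z_1$. Otherwise $Z_0=Z_1$ for every input. In that case $p\ne2$, since cutting an edge of a nonzero grid gives a matrix of nonzero trace. We can then halve $Z_0+Z_1$. So both $\Delta_j^{\otimes3}$ are available, and Lemma~\ref{absorb} gives the left pins. The right pins follow using $E$.
\end{proof}

What remains is a \#CSP in which occurrences come in multiples of three. In characteristic $0$ such problems were classified by Lin~\cite{Lin}.

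\begin{theorem}\label{nonlight}
If no twist of $\F$ is light or satisfies (T1), (T2) or (T3), then $\Hol(\F\mid=_3)$ is hard.
\end{theorem}
\begin{proof}
Suppose not. By Lemma~\ref{eq}, a product of available left signatures is free if it uses each variable a multiple of three times. In particular, the entrywise cube $f^3$ is free for $f\in\F$. We consider the two alternatives of Lemma~\ref{csp}.

Suppose that all free functions lie in $\cP$. Let $f\in\F$ be nonzero, and pin the coordinates that are constant on its support. Since $f^3\in\cP$, the support is parametrized by independent bits $x_1,\dots,x_k$, and each coordinate equals some $x_j$ or its negation. Obtain $f_j$ from $f$ by pinning the legs of all parameters other than $x_j$, with those parameters set to $0$. Then $f\prod_jf_j^2$ is free, so it is a product of unary functions of the parameters. The same is therefore true of $f$. This gives (T1), a contradiction.

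Suppose that all free functions lie in $\cA$ and all affine relations are free. For support points $x,y$ of $f\in\F$, form the triple
\[
\bigl(|y\setminus x|,\ |x\setminus y|,\ f(y)/f(x)\bigr)\in\mathbb Z_3^2\times\K^*/\mu_4 .
\]
Consider a product of such triples that has the form $(0,0,r)$. In the tensor product of the corresponding signatures, pin the legs where $x$ and $y$ agree. Put a variable $X$ on the legs in $y\setminus x$ and a variable $Y$ on those in $x\setminus y$. This function is free. Multiplying by $X\ne Y$ and summing over $Y$ gives a free unary function whose ratio represents $r$. That ratio lies in $\mu_4$, so $r=1$.

In particular each triple has order dividing $3$, so these products form a group. Lemma~\ref{char} applies. An element of $\K^*/\mu_4$ whose cube is $1$ is represented by a cube root of unity. Hence, for one $\omega$, all ratios of nonzero values of each $g\in\F^\omega$ lie in $\mu_4$. Now $g^3=f^3\in\cA$, and $g$ is a scalar multiple of $(g^3)^3$. This gives (T2), a contradiction.
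\end{proof}

\section{Dichotomy when $\F$ is light}

In this section $\F$ is light and its cores satisfy none of (T4)--(T7). Let $\cG$ be the set of nonzero cores. It is nonempty because (T4) fails. By Lemma~\ref{core}, it suffices to prove that $\Hol(\cG\mid W)$ is hard.

\begin{lemma}\label{nonzero}
Some nonempty grid of $\Hol(\cG\mid W)$ has nonzero value.
\end{lemma}
\begin{proof}
Let $p=2$, and write $W_r$ for the indicator of weight one on $r$ legs. Choose $g\in\cG$ with $g^\downarrow\ne0$, of weight $w$ and arity $3w$. Then $g$ has nonzero contraction with some permutation of $e_1^{\otimes(w-1)}\otimes W_{2w+1}$. It suffices to write this tensor as a sum of permutations of $W^{\otimes w}$.

View strings of weight two on $2j+4$ legs as edges of a complete graph. Then $W_3\otimes W_{2j+1}$ is the cut of a set of size three. The cuts of $\{1,2,3\}$, $\{1,2,4\}$ and $\{1,3,4\}$ sum to the cut of $\{1\}$, which is $e_1\otimes W_{2j+3}$. Induction on $j$ finishes this case.

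Let $p\ne2$. Choose $g\in\cG$, of weight $w$, with $g^\uparrow\ne0$ if $p=3$. Starting from $T=g$, we maintain a nonzero left gadget $T$ built from $g$, $W$ and $\ell$ right copies of $\eps$. If $T$ has weight $j$, its arity is $r=3j+\ell$. While $j>0$, lower $j$ by one as follows.
\begin{itemize}
\item If $T$ is not symmetric, join two legs in which it is not symmetric by $\eps$.
\item If $T$ is symmetric and $p\ne3$, attach $W$. The nonzero value is multiplied by $3$.
\item If $T$ is symmetric and $p=3$, choose $y$ with $g^\uparrow(y)\ne0$. Join the $w+1$ legs $y$ of a new copy of $g$ to $T$ through copies of $\eps$. Set the other legs of $g$ to $0$, and give the other legs of $T$ weight $j-1$. The value is $\pm g^\uparrow(y)$ times the nonzero value of $T$. There are enough legs, since for $p=3$ the quantity $r-2j$ starts at $w$ and never decreases.
\end{itemize}
At the end $T$ is a nonzero multiple of $\Delta_0^{\otimes\ell}$. Close it with $\ell$ copies of $e_0$, and take two copies of the resulting grid. Antisymmetrizing $W\otimes W$ in the two first legs and in the two second legs gives $-2\,\eps\otimes\eps\otimes e_0\otimes e_0$. So our nonzero value is a linear combination of values of grids over $\cG$ and $W$.
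\end{proof}

\begin{lemma}\label{pins}
Adding all four pins to $\Hol(\cG\mid W)$ does not increase its complexity.
\end{lemma}
\begin{proof}
Take $\cS=\cG\cup\{W\}$. Removing one $W$ from a nonzero grid leaves a left ternary gadget $h$ of weight one, whose values satisfy $a+b+c\ne0$. Join its last two legs to $W$ through $\diag(1,s)$ and $\diag(1,s')$. The result is $\diag(bs+cs',a)$.

Suppose that neither $P_0$ nor $P_1$ is available. If $a=0$, the choice $s=s'=1$ gives $P_0$. So by symmetry $abc\ne0$. Let $\Sigma$ be the group of nonzero $s\in K$ with $\diag(1,s)$ available, where $K$ is the field generated by $a,b,c$. By Lemma~\ref{powers}(b) it consists of roots of unity, so it is finite. For each $s'\in\Sigma$ we have $b\Sigma+cs'\subseteq a\Sigma$, and equality holds by counting. If $|\Sigma|>1$, then $b\Sigma$ is invariant under a nonzero translation. This forces $p>0$ and $p\mid|\Sigma|$, which is impossible for a subgroup of $\K^*$. Thus $\Sigma=\{1\}$ and $a=b+c$. Symmetrically $b=a+c$ and $c=a+b$. Adding gives $a+b+c=0$, a contradiction.

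So one projection is available. Attaching it to suitable legs of $W$ and of $h$ gives $e_1\otimes e_0\otimes e_0$ and $\Delta_1\otimes\Delta_0\otimes\Delta_0$. Contracting these gives both projections.

In a grid with pins, let $\alpha_j$ be the number of copies of $\Delta_j$ minus the number of copies of $e_j$. Counting edges of each value shows that the grid has value $0$ unless $\alpha_0=2\alpha_1$. If $\alpha_0=2\alpha_1$, the pins can be grouped into the four signatures just obtained.
\end{proof}

From now on $\cS$ consists of $\cG$, $W$ and the pins, and availability refers to this $\cS$. Pinning $W$ gives a right $\ne_2$. We use the following observations about an available homogeneous left signature $f$.

If $x,x'$ are support points at distance two, pin the common coordinates and attach a right $\ne_2$. With Lemma~\ref{powers}(a), this makes $\diag(1,f(x')/f(x))$ available. Hence, if $f$ is ternary of weight one with three nonzero values, a left $W$ is available. If $f$ is antipodal of arity at least $4$, a left $\ne_4$ is available. To see this, join opposite legs through $\ne_2$ until four legs remain. One more such join gives the matrix needed to equalize the two values.

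\begin{lemma}\label{four}
If a left $\ne_4$ is available, then $\Hol(\cS)$ is hard.
\end{lemma}
\begin{proof}
Pinning or joining legs gives a left $\ne_2$. The two binary disequalities move a signature to the other side while complementing its inputs. So a left $[0,0,1,0]$ and a right $\ne_4$ are available. Chaining the latter through left copies of $\ne_2$ gives a right $\ne_{2k}$ for every $k$. This represents a variable with $k$ positive and $k$ negative occurrences.

Consider products of available left signatures, applied to literals and constants, in which each variable occurs equally often with each sign. The \#CSP of any finite set of such products reduces to $\Hol(\cS)$. They include the pins and the sections of the cores. By Lemma~\ref{csp}, we are done unless the sections all lie in $\cP$ or all lie in $\cA$. In that case, since (T4) fails, some $g\in\cG$ has support points $x,y,z$ with $d>0$ in \eqref{three}.

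Pin the constant coordinates of $g$. Put $X_j$ on the positive coordinates of type $j$, and $\neg X_j$ on the negative ones. By homogeneity, the result is nonzero exactly when $X_1+X_2+X_3=1$. Multiply by $d$ copies of $[0,0,1,0]$ applied to $\neg X_1,\neg X_2,\neg X_3$. This balances the signs and leaves the support unchanged. The support is not affine, so Lemma~\ref{csp} gives hardness.
\end{proof}

A \emph{star} is a left signature whose support points each have exactly one zero. Call a signature \emph{tame} if it is a scalar multiple of a tensor product of stars and copies of $\Delta_1$. Joining two legs through $\ne_2$ preserves tameness, because it uses up exactly one zero of the factors involved.

\begin{lemma}\label{tame}
Tame signatures are XOR-bounded, and their sections lie in $\cP$.
\end{lemma}
\begin{proof}
On a star, the XOR of three support points has the same weight if two of them coincide, and smaller weight otherwise. This proves the first claim. In a section, XOR preserves the total weight. So each star takes at most two patterns over the support of the section. We may restrict it to those patterns, and the restriction lies in $\cP$.
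\end{proof}

\begin{lemma}\label{getfour}
If $p=2$, or if no left $W$ is available, then a left $\ne_4$ is available.
\end{lemma}
\begin{proof}
Let $f$ be an available homogeneous left signature, and let $f(x)\ne0$. For $i\in x$ and $j\notin x$, put $A_{ij}=f((x\setminus i)\cup j)/f(x)$. Define the homogeneous signature
\[
f_x(y)=f(x)\operatorname{per}A[x\setminus y,\ y\setminus x]\qquad(|y|=|x|),
\]
where $\operatorname{per}$ is the permanent. It agrees with $f$ within distance two of $x$. If $p=2$, it is determinantal. If no left $W$ is available, each row of $A$ has at most one nonzero entry, so $f_x$ is tame. Conversely, a tame $f$ equals $f_x$ at each support point $x$.

If always $f=f_x$, the cores satisfy (T5), or (T4) by Lemma~\ref{tame}. So there is a counterexample $(f,x)$, which we take of least arity. Pinning shows that $f$ and $f_x$ can differ only at $\bar x$. Thus
\[
f=f_x+c\,\mathbf 1_{\bar x},\qquad c\ne0,
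\]
and $f$ has arity $2k$ and weight $k$, with $k\ge2$.

\emph{Case 1: a left $W$ is available, so $p=2$.} Fix $i,j$ with $A_{ij}\ne0$. Let $z_i,z_j$ be the values on these legs of $f$, and introduce new left legs $y_i,y_j$. A left $W$ and a right $\ne_2$ impose $z_i=y_i+\eta$ over the integers, for a bit $\eta$. A right $W$ and a left $\ne_2$ impose $y_j=z_j+\eta$. Join the two $\eta$-legs through $\diag(1,A_{ij})$.

Identify $f$ with $\sum_yf(y)\bigwedge_{l\in y}\xi_l$ in an exterior algebra. The gadget performs the substitution $\xi_i\mapsto\xi_i+A_{ij}\xi_j$, and
\[
f_x=f(x)\bigwedge_{i\in x}\Bigl(\xi_i+\sum_{j\notin x}A_{ij}\xi_j\Bigr).
\]
Performing all these substitutions turns $f_x$ into $f(x)\mathbf 1_x$ and fixes $\mathbf 1_{\bar x}$. The result is antipodal of arity at least $4$, as required.

\emph{Case 2: no left $W$ is available.} If $k\ge3$, choose $i,j$ with $A_{ij}=0$ and join these legs through $\ne_2$. Let $x'$ be the rest of $x$. The result is $g+c\,\mathbf 1_{\bar x'}$, where $g$ is tame and $g(x')=f(x)\ne0$. Since $k-1\ge2$, it is a smaller counterexample. Hence $k=2$, say with $x=\{1,2\}$.

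If $A_{13}$ and $A_{23}$ are both nonzero, then $f(\bar x)=c$. Pinning leg $3$ to $1$ gives a weight-one ternary signature with three nonzero values, which is excluded. The same holds for leg $4$. So after relabelling, $A_{14}=A_{23}=0$. Then $f$ is supported on the strings $(\neg X,\neg Y,X,Y)$, where it is given by a matrix $B(X,Y)$ of determinant $cf(x)\ne0$. Chaining copies through right disequalities realizes each $B^j$, $j\ge1$, in the same encoding. By Lemma~\ref{powers}(a), $B^0$ is available, and it is $\ne_4$.
\end{proof}

\begin{theorem}\label{light}
If $\F$ is light and its cores satisfy none of (T4)--(T7), then $\Hol(\F\mid=_3)$ is hard.
\end{theorem}
\begin{proof}
By Lemmas~\ref{core} and~\ref{pins}, it suffices to treat $\Hol(\cS)$. Suppose that $p\ne2$ and a left $W$ is available. Then $W$ and $\ne_2$ are available on both sides. Chaining copies of $W$ through $\ne_2$, and pinning, gives the indicator of weight one in every arity on both sides. Theorem~\ref{known}(c) applies. In all other cases use Lemmas~\ref{getfour} and~\ref{four}.
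\end{proof}

For \texttt{Two-Per-Set}, the core $g$ is the indicator of weight two on six legs. It is not XOR-bounded. The nonzero values of $g^\uparrow$ and $g^\downarrow$ over $\mathbb Z$ are $3$ and $5$. Modulo $2$, $g$ violates the three-term Pl\"ucker relation. So (T7) holds for $p=3$, and Theorem~\ref{light} applies for every other $p$.

\section{Main Theorem}

The diagram shows how the preceding results fit together.

\begin{center}
\begin{tikzpicture}[box/.style={draw,rounded corners,align=center,font=\small,inner sep=5pt},>=stealth]
\node[box] (a) at (0,0) {Is $\F$ of tractable type?};
\node[box] (b) at (6.5,0) {In FP: Lemma~\ref{easy}};
\node[box] (c) at (0,-1.5) {Is some twist light?};
\node[box] (d) at (6.5,-1.5) {Pass to cores and obtain pins\\ Hard: Theorem~\ref{light}};
\node[box] (e) at (0,-3.1) {Absorb and obtain equalities\\ Hard: Theorem~\ref{nonlight}};
\draw[->] (a)--node[above]{\small yes}(b);
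\draw[->] (a)--node[left]{\small no}(c);
\draw[->] (c)--node[above]{\small yes}(d);
\draw[->] (c)--node[left]{\small no}(e);
\end{tikzpicture}
\end{center}

\begin{theorem}\label{main}
Let $\F$ be a finite set of functions of Boolean variables, with values in $\overline{\mathbb Q}$ or in $\overline{\mathbb F}_p$. If $\F$ has tractable type (Definition~\ref{types}), then $\Hol(\F\mid=_3)$ is in FP. Otherwise it is \#P-hard over $\overline{\mathbb Q}$, and $\mathrm{Mod}_p$P-hard over $\overline{\mathbb F}_p$.
\end{theorem}
\begin{proof}
The algorithms are in Lemma~\ref{easy}. Suppose that $\F$ does not have tractable type. If some twist is light, apply Theorem~\ref{light} to that twist. Otherwise apply Theorem~\ref{nonlight}.
\end{proof}

\begin{corollary}\label{sym}
Let $f=[f_0,f_1,f_2,f_3]$ have entries in $\K$. Then $\Hol(f\mid=_3)$ is in FP in the following cases, and hard otherwise:
\begin{enumerate}
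\item $f$ is a tensor product of unary signatures, or $f_1=f_2=0$, or a twist of $f$ lies in $\cA$;
\item $p=2$, and a twist of $f$ has the form $[a,b,b,a]$ or $[a,b,a,b]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Types (T1)--(T3) give the first item and the form $[a,b,b,a]$. A light $f$ has core $(f_0+f_1)W$. If this is zero, then $f=f_0[1,-1]^{\otimes3}$. Otherwise (T4), (T6) and (T7) fail, while (T5) holds exactly when $p=2$. For $p=2$, the light signatures are those of the form $[a,b,a,b]$.
\end{proof}

\begin{corollary}\label{mod}
Let $\F$ be integer-valued and $m\ge2$. Assume either that $4\nmid m$ and $9\nmid m$, or that $\F=\{f\}$ with $f$ symmetric and ternary. Computing $Z\bmod m$ is in FP except in the following cases.
\begin{enumerate}
\item For some prime $p\mid m$, the set $\F\bmod p$ does not have tractable type. Then it is $\mathrm{Mod}_p$P-hard.
\item $4\mid m$ and $f\equiv[0,1,1,0]\pmod2$. Then it is $\oplus$P-hard.
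\end{enumerate}
\end{corollary}
\begin{proof}
The first hardness claim is Theorem~\ref{main}. For the algorithms it suffices to treat prime powers $p^k$, and $k=1$ is Lemma~\ref{easy}.

We show that types (T1), (T2) and (T4) lift to every $k$. Work in a Galois ring of characteristic $p^k$ whose residue field contains $\omega$ and $i$. The Teichm\"uller lift $\tau$ from the residue field is multiplicative. It therefore preserves supports and membership in $\cP$ and $\cA$, and the corresponding algorithms work over this ring. Twist by $\tau(\omega)$.

In types (T1) and (T2), write each signature as $\tau(f\bmod p)+pg$ and expand. Only terms that use $pg$ at fewer than $k$ vertices survive. Enumerate those vertices and the values on their edges. What remains is a tractable instance with pins.

In type (T4), change basis as in Lemma~\ref{core}. Write each $\hat f$ as the lifted core, plus a part supported on weights below $n/3$, plus $pg$. Write $[0,1,-1,1]$ as $W$ plus a part of larger weight. A surviving term uses $pg$ fewer than $k$ times. By the edge count of Lemma~\ref{core}, it then uses the parts of smaller or larger weight only a bounded number of times. Enumerate as before, and use the algorithm for (T4) with pins.

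This covers all $p\ge5$. For a symmetric ternary $f$ it covers $p=3$ as well, since (T7) forces the core to be zero. For $p=2$, inspection of Corollary~\ref{sym} over $\mathbb F_2$ leaves only $f\equiv\nu\pmod2$, where $\nu=[0,1,1,0]$. It remains to prove this case hard modulo $4$.

The symmetric gadget in Lemma~\ref{nounary} turns $\nu$ into $h=[3,2,2,3]$, which is $=_3$ modulo $2$. Take an instance of the \#CSP of $\nu$ with pins, which is hard modulo $2$ by Theorem~\ref{known}(b). Merge the variables pinned to $j$ into one variable $z_j$, add the constraint $\nu(z_0,z_0,z_1)$, and triple every constraint. Build the variables from $h$ and $E$. This gives a grid for $\nu$ with a marked right vertex for $z_0$. The number $N_0$ of its solutions with $z_0=0$ has the parity of the original answer.

Insert into some edge the straddled gadget in which $h$ is joined to $E$ by two edges, one of which we call $e$. Modulo $2$ this gadget is the identity, and it becomes zero if a negation is placed on $e$. Let $\Omega$ be the double cover of the grid that is crossed only at $e$, and let $\pi$ exchange its sheets.

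Write $f=\nu+2g$. The terms linear in $g$ occur in equal pairs under $\pi$. So the value of $\Omega$ with $f$ is congruent modulo $4$ to the number $N$ of its solutions with $\nu$. These solutions form $N/2$ complementary pairs, and $N/2$ has the parity of the number of pairs fixed by $\pi$. A fixed pair corresponds to a solution of the base grid with $z_0=0$, either without or with a negation on $e$. The two counts are congruent to $N_0$ and $0$ modulo $2$. Hence $Z(\Omega)\equiv2N_0\pmod4$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bac} M. Backens. A full dichotomy for Holant$^c$, inspired by quantum computation. arXiv:2201.03375.
\bibitem{CF} J.-Y. Cai and A. Z. Fan. Planar 3-way edge perfect matching leads to a Holant dichotomy. arXiv:2303.16705.
\bibitem{CFL} J.-Y. Cai, A. Z. Fan and Y. Liu. Bipartite 3-regular counting problems with mixed signs. arXiv:2110.01173.
\bibitem{CKW} J.-Y. Cai, M. Kowalczyk and T. Williams. Gadgets and anti-gadgets leading to a complexity dichotomy. ITCS 2012.
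\bibitem{CLX} J.-Y. Cai, P. Lu and M. Xia. The complexity of complex weighted Boolean \#CSP. \emph{J. Comput. Syst. Sci.} 80, 2014.
\bibitem{CY} J.-Y. Cai and B. Young. Vanishing signatures, orbit closure, and the converse of the Holant theorem. arXiv:2509.10991.
\bibitem{CH} N. Creignou and M. Hermann. Complexity of generalized satisfiability counting problems. \emph{Inform. Comput.} 125, 1996.
\bibitem{DP} C. De Concini and C. Procesi. A characteristic free approach to invariant theory. \emph{Adv. Math.} 21, 1976.
\bibitem{Fab} J. Faben. The complexity of counting solutions to generalised satisfiability problems modulo $k$. arXiv:0809.1836.
\bibitem{FC} A. Z. Fan and J.-Y. Cai. Dichotomy result on 3-regular bipartite non-negative functions. arXiv:2011.09110.
\bibitem{GSS} J. Guan, S. Shao and K. Shi. An LP algorithm for counting Eulerian orientations through the lens of quasi-polymorphism. arXiv:2607.27961.
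\bibitem{GHLX} H. Guo, S. Huang, P. Lu and M. Xia. The complexity of weighted Boolean \#CSP modulo $k$. STACS 2011.
\bibitem{GLV} H. Guo, P. Lu and L. G. Valiant. The complexity of symmetric Boolean parity Holant problems. \emph{SIAM J. Comput.} 42, 2013.
\bibitem{Hab} W. J. Haboush. Reductive groups are geometrically reductive. \emph{Ann. of Math.} 102, 1975.
\bibitem{Jan} J. C. Jantzen. \emph{Representations of Algebraic Groups}, 2nd ed. AMS, 2003.
\bibitem{Lin} J. Lin. The complexity of counting $\mathrm{CSP}^d$. \emph{Theory Comput. Syst.} 66, 2022.
\bibitem{LW} J. Lin and H. Wang. The complexity of Boolean Holant problems with nonnegative weights. \emph{SIAM J. Comput.} 47, 2018.
\bibitem{LMW} C. Liu, B. Meng and J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081.
\bibitem{Liu} Y. Liu. A dichotomy for cubic bipartite Holant problems with complex algebraic weights. arXiv:2609.33473.
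\bibitem{MWX} B. Meng, J. Wang and M. Xia. The $\mathrm{FP}^{\mathrm{NP}}$ versus \#P dichotomy for \#EO. STOC 2025.
\bibitem{MFK} D. Mumford, J. Fogarty and F. Kirwan. \emph{Geometric Invariant Theory}, 3rd ed. Springer, 1994.
\bibitem{Val79} L. G. Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8, 1979.
\bibitem{Val06} L. G. Valiant. Accidental algorithms. FOCS 2006.
\bibitem{Val08} L. G. Valiant. Holographic algorithms. \emph{SIAM J. Comput.} 37, 2008.
\bibitem{Zhou} Y. Zhou. A dichotomy for complex-valued Holant problems on every finite domain. arXiv:2612.25884.
\end{thebibliography}

\end{document}
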